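\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\re}{r.e.\ }
\newcommand{\E}{\mathcal{E}^*}
\newcommand{\LL}{\mathcal{L}^*}
\newcommand{\bef}{\mathbin{\backslash}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\Fin}{\mathrm{Fin}}
\numberwithin{equation}{section}

\begin{document}
\title{Lattices of Supersets of Recursively Enumerable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the lattices that occur as the lattice of \re supersets of an \re set modulo finite sets. They are exactly the quotients of $\E$ by $\Sigma_3$ congruences, and exactly the $\Sigma_3$ lattices with two effective closure properties. This extends Lachlan's 1968 characterization of the Boolean intervals of $\E$ to all intervals.
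\end{abstract}

\maketitle

\section{Introduction}
Nies \cite{Nies} describes the lattice of recursively enumerable (r.e.) sets as ``a structure of great algebraic complexity.'' Much of the work on it concerns the lattices $\LL(A)$, consisting of the \re supersets of an \re set $A$ modulo finite sets. These are the principal filters of $\E=\LL(\emptyset)$. Every interval of $\E$ is isomorphic to one of them, because every infinite \re set is a one-one recursive image of $\omega$. Whether $A$ is maximal, hyperhypersimple or $r$-maximal depends only on $\LL(A)$.

The lattice $\LL(A)$ is tied to the complexity of enumerating $A$. Soare \cite{Soare77,Soare82} showed that the nonspeedable sets are those with semilow complement, and that $\LL(A)\cong\E$ for every such coinfinite $A$. Maass \cite{Maass} and Cholak \cite{Cholak} weakened the hypothesis. Chih \cite{Chih} built a speedable set all of whose splittings have a nonspeedable half, and hence a half whose lattice of supersets is $\E$. These results concern one isomorphism type. All other nontrivial types come from speedable sets, and the basic problem is to say what they are.

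\begin{quest}\label{q:main}
Which lattices are isomorphic to $\LL(A)$ for some \re set $A$?
\end{quest}

In 1968, Lachlan \cite{Lachlan} answered this for Boolean algebras: the ones that occur are those with a $\Sigma_3$ presentation. In 1983, Maass and Stob \cite{MS} proved that the intervals determined by major subsets are all isomorphic. In 1999, Cholak and Nies \cite{CN} showed that atomless $r$-maximal sets give infinitely many isomorphism types; see also Lempp, Nies and Solomon \cite{LNS}. Recently Cholak, Downey and Greenberg \cite{CDG} realized each of Lachlan's algebras above any coinfinite low$_2$ \re set. To our knowledge, no characterization was known outside the Boolean case.

We answer Question \ref{q:main} in general. A lattice occurs if and only if it is a quotient of $\E$ by a $\Sigma_3$ congruence. There is also an equivalent condition on the lattice alone: it must have a $\Sigma_3$ presentation with a precompleteness property and a splitting property. Both properties are trivial for Boolean algebras, so Lachlan's theorem is a special case. As applications, we show that the traces of the \re sets on any $\Sigma_2$ set form such a lattice, as do the $\Sigma_3$ sentences of arithmetic over suitable theories. We also show that the lattices of atomless $r$-maximal sets have infinitely many first-order theories.

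The proof has two halves, joined by the recursion theorem. The first is a tree construction of $A$. It uses the distinction between well-visited and well-resided states from the $\Delta_3$ automorphism method of Cholak \cite{Cholak} and Harrington and Soare \cite{HS}. The second does the work of Soare's Extension Theorem \cite{Soare74}, from which we take the notion of entry state. It must do so in an abstract lattice, where there are no numbers to enumerate, and we let prime filters take their place. The connection between prime filters of $\E$ and the dynamics of enumeration was developed by Shavrukov \cite{Sh16}.

Section 2 states the main theorem, and Section 3 proves that its conditions are necessary. Sections 4 and 5 contain the two constructions, which are combined in Section 6. The last section gives the applications.

\section{Notation and presentations}
For recursion theory we follow \cite{Soare87}. Let $\Phi_e(x)$ be the stage at which $x$ enters $W_e$, or $\infty$ if there is none. Put $Z=\{e:W_e\text{ is infinite}\}$, so that the $\Sigma_3$ sets are the $Z$-\re sets. \emph{Throughout, ``effective'' means recursive in $Z$.} We identify $n$ with $\{0,\dots,n-1\}$. A binary string $\alpha$ also stands for the set $\{j:\alpha(j)=1\}$, and $[\alpha]$ is the set of its infinite extensions. Set difference is written with a minus sign.

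Lattices are distributive with $0$ and $1$, and we allow $0=1$. A \emph{splitting} of $u$ is a finite family of pairwise disjoint elements with join $u$. Its members are \emph{components} of $u$. The components of $1$ are the \emph{complemented} elements.

\begin{definition}
A \emph{$\Sigma_3$ presentation} of $L$ is a map $i\mapsto\ell_i$ from $\omega$ onto $L$ such that the relation $\ell_i\le\ell_j$ is $\Sigma_3$ and $\wedge,\vee$ are effective on indices. We usually use one letter for an index and its element. An \emph{entry operation} is an effective function $(a,u)\mapsto a\bef u$ on indices such that
\[a\bef u\le a\le(a\bef u)\vee u\quad\text{and}\quad(a\bef u)\wedge u\text{ is a component of }u.\]
For a string $\rho$, let $u[\rho]$ be the meet in $[0,u]$, over all indices $a<|\rho|$, of $(a\bef u)\wedge u$ if $\rho(a)=1$ and of its complement in $[0,u]$ if $\rho(a)=0$.
\end{definition}

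Read $a\bef u$ as ``$a$ before $u$''. Its value may depend on the indices. Given an entry operation, $a\bef u$ and the complement of $(a\bef u)\wedge u$ in $[0,u]$ split $a\vee u$. By induction we have \emph{reduction}: any $a_0\vee\dots\vee a_k$ can be effectively split into components $a_j'\le a_j$.

\begin{definition}\label{d:dyn}
A $\Sigma_3$ presentation is \emph{dynamic} if it has an entry operation and there are total effective procedures as follows.
\begin{enumerate}
\item[(P)] Given $u$ and $e$, find $v\le u$ such that, if $\{e\}^Z(0)$ converges to $a$, then $v=(a\wedge u)\vee c$ for some complemented $c$.
\item[(S)] Given $u$ and $Z$-\re indices of sets of strings $O_0,\dots,O_k$, find a splitting $y_0,\dots,y_k$ of $u$ with this property. If no infinite binary sequence has an initial segment in every $O_j$, then $y_j\wedge u[\rho]$ is complemented whenever $\rho\in O_j$.
\end{enumerate}
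\end{definition}

By (P), we can name an element before deciding what it will be, at the cost of a complemented error. This is a local form of Ershov's precompleteness \cite{Ershov}; see \cite{AS} for precompleteness in lattices. By (S), we can split $u$ according to what was entered before $u$, where $O_j$ lists the situations in which the $j$th component is forbidden.

For example, (S) implies Owings's splitting theorem \cite{Owings}. Take $k=1$ and, using the recursion theorem, put the empty string into $O_j$ if $y_{1-j}$ is the first component found to be complemented. If either component is complemented then both are, and so is $u$.

A congruence $\theta$ on $\E$ is $\Sigma_3$ if $\{(i,j):W_i\mathrel\theta W_j\}$ is $\Sigma_3$, and similarly for ideals.

\begin{thm}\label{t:main}
The following are equivalent for a lattice $L$.
\begin{enumerate}
\item $L\cong\LL(A)$ for some \re set $A$.
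\item $L\cong\E/\theta$ for some $\Sigma_3$ congruence $\theta$.
\item $L$ has a dynamic $\Sigma_3$ presentation.
\end{enumerate}
\end{thm}

In a Boolean algebra we may take $a\bef u=a$, $v=u$ and $y_0=u$. This gives Lachlan's theorem.

\subsection*{Points}
A \emph{point} of $L$ is a prime filter, and $p\le q$ means inclusion of filters. We identify each element of $L$ with the set of points containing it, so $p\in a$ and $p\le q$ imply $q\in a$. The Boolean combinations of elements are the clopen sets of a compact Hausdorff topology on the points. We use the following standard fact.

\begin{lemma}\label{l:sep}
Let $D,E$ be closed sets of points with no $p\le q$ such that $p\in D$ and $q\in E$. Then some $w\in L$ contains $D$ and misses $E$. In particular, every upward closed clopen set belongs to $L$.
\end{lemma}
\begin{proof}
For $p\in D$ and $q\in E$, some element contains $p$ and not $q$. By compactness, a finite meet of these contains $p$ and misses $E$, and a finite join of such meets covers $D$.
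\end{proof}

The emptiness of a Boolean combination is a finite conjunction of inequalities. In a $\Sigma_3$ presentation it is therefore a $Z$-\re condition, and for clopen $D,E$ we can find $w$ by an effective search.

A \emph{marking} of $u$ is a function from $u$ to a finite set whose fibers split $u$. It takes the same value at $p$ and $q$ when $p\in u$ and $p\le q$. A point $q\in u$ is an \emph{entry point} of $u$ if some $p\le q$ lies outside $u$. Since complemented elements are also downward closed,
\begin{equation}\label{e:entry}
\text{an entry point of $u$ lies in no complemented $c\le u$.}
\end{equation}
The \emph{entry state} of $q\in u$ is the characteristic sequence of $\{a:q\in a\bef u\}$. It extends $\rho$ exactly when $q\in u[\rho]$.

\section{Quotients of $\E$}
The relation $W\cup A=^*V\cup A$ is a $\Sigma_3$ congruence, so (1) implies (2) in Theorem \ref{t:main}. The next lemma shows that (2) implies (3).

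\begin{lemma}\label{l:nec}
If $\theta$ is a $\Sigma_3$ congruence, then the presentation $e\mapsto W_e/\theta$ is dynamic.
\end{lemma}
\begin{proof}
This is a $\Sigma_3$ presentation. Quotient maps preserve splittings and complemented elements, so it suffices to treat $\E$. Let $W_a\bef W_u=\{x:\Phi_a(x)<\Phi_u(x)\}$, which is an entry operation.

For $s\ge x$ let $Z_{x,s}=\{e:W_{e,s}\ne W_{e,x}\}$. For fixed $k$ and all large $x$, the set $Z_{x,s}\cap k$ increases with $s$ to $Z\cap k$. Fix $U=W_u$. For $x\in U$, let $s(x)=\max(x,\Phi_u(x))$ and $Z_x=Z_{x,s(x)}$. Each set
\[C_k=\{x\in U:Z_x\cap k\ne Z\cap k\}\]
is recursive. Indeed, for large $x$ we can find the first $s$ with $Z_{x,s}\cap k=Z\cap k$, and then $x\in C_k$ if and only if $\max(x,\Phi_u(x))<s$.

For (P), we enumerate $V\subseteq U$. Given $x\in U$, run $\{e\}^{Z_x}(0)$ for $x$ steps. If it does not halt, put $x$ into $V$. If it halts with output $a'$ and use $k'$, put $x$ into $V$ when $x$ appears in $W_{a'}$ or $Z_{x,s}\cap k'$ changes at some $s>s(x)$.

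Suppose $\{e\}^Z(0)=a$ with use $k$. For large $x\in U-C_k$, we run the true computation and the guess below $k$ never changes, so $x\in V$ if and only if $x\in W_a$. Now let $x\in C_k$ be large. If its computation halts, then $Z_x$ and $Z$ differ below $\min(k,k')$, since otherwise the two computations would coincide and $x\notin C_k$. That difference is later corrected, so $x\in V$. Thus $V=^*(W_a\cap U)\cup C_k$.

For (S), given $x\in U$, let $r_x(a)=1$ if and only if $\Phi_a(x)<\Phi_u(x)$. Then $U[\rho]=\{x\in U:\rho\subset r_x\}$. Enumerate the sets $O_j$ for $x$ steps with oracle $Z_x$. Let $t_j$ be the first step at which an initial segment of $r_x$ appears in $O_j$, or $x+1$ if there is none. Put $x$ into $Y_j$ for the least $j$ maximizing $t_j$.

Assume the hypothesis of (S), and let $\rho$ enter $O_j$ by step $m$ of the true enumeration. Let $h$ bound the use of the first $m$ steps of all the true enumerations. If $x\ge m$ and $x\in U[\rho]-C_h$, then $t_j\le m$, while the hypothesis gives $t_i>m$ for some $i$. So $x\notin Y_j$. Hence $Y_j\cap U[\rho]$ is a component of $U$ almost contained in a recursive subset of $U$, and it is recursive.
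\end{proof}

\section{Building the set}
We will match a sequence $X_0,X_1,\dots$ of \re sets with a sequence $x_0,x_1,\dots$ in $L$. The terms $X_{2e+1}=W_e$ and $x_{2i}=\ell_i$ are given, and we build the others. The \emph{state} of a number $x$ is the characteristic sequence of $\{j:x\in X_j\}$, and the state of a point $p$ is that of $\{j:p\in x_j\}$.

For finite sets, write $\mu\preceq\nu$ if every even member of $\mu$ is in $\nu$ and every odd member of $\nu$ is in $\mu$. This relation is transitive.

\begin{definition}
A \emph{rule system} consists of a $Z$-recursive family $\Lambda$ of finite sets and a $Z$-recursive set $N$ of strings such that:
\begin{enumerate}
\item[(R1)] $\emptyset\in\Lambda$. If $\mu\in\Lambda$, then $\mu\cap n\in\Lambda$ for every $n$, and $\nu\in\Lambda$ whenever $\mu\preceq\nu$.
\item[(R2)] If $\alpha\in N$ has length $m$, $\nu\in\Lambda$ and $\nu\cap m=\alpha$, then $\nu\cup\{e\}\in\Lambda$ for some odd $e\in m-\alpha$.
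\end{enumerate}
\end{definition}

Informally, $\Lambda$ lists the states that numbers can visit, and $N$ lists states out of which the sets $W_e$ drive almost every number.

\begin{lemma}\label{l:set}
Uniformly in a $Z$-\re index of a set $B$ of strings, there are an \re set $A$, a rule system $(\Lambda,N)$ and an effective sequence of \re sets $X_j$ with $X_{2e+1}=W_e$ that satisfy the following. Let $R_\alpha$ be the set of $x\notin A$ whose state extends $\alpha$.
\begin{enumerate}
\item[(a)] If $\alpha\in B$, then $R_\alpha$ is finite.
\item[(b)] If $R_\alpha$ is finite, then every member of $[\alpha]$ has an initial segment in $B\cup N$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. When we learn that $\alpha\in B$, we stop keeping numbers in state $\alpha$ out of $A$. If we first learn that $R_\alpha$ is finite, we keep trying to hold numbers there. Almost all of these attempts must fail, and their failure yields (R2).

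\subsection*{Priority Tree}
The outcomes of a node of length $n$ are the pairs $(b,S)$, where $b\in\{\infty,\mathit{fin}\}$ and $S$ is a set of strings of length $n+1$. Outcomes with $b=\infty$ come first. For fixed $b$, we use a linear order in which proper supersets of $S$ lie to the left of $S$. Let $S(\xi)$ be the second coordinate of the last outcome of $\xi$, with $S(\emptyset)=\{\emptyset\}$.

Each node $\xi$ of even length builds an \re set $U_\xi$. For any node $\xi$, the \emph{$\xi$-state} of $x$ is the string of length $|\xi|$ that contains an even $j$ if $x\in U_{\xi\rest j}$, and contains $2e+1$ if $x\in W_e$. During the construction we use its current value.

Write $\alpha\in B$ as $\exists k\,Q(\alpha,k)$ with $Q\in\Pi_2$. Recursively assign to each level $n$ a pair $(\alpha,k)$ with $|\alpha|\le n$ and one of two types, so that every combination occurs. A node $\xi$ of that level asks the corresponding question:
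\begin{enumerate}
\item[I.] Does $Q(\alpha,k)$ hold?
\item[II.] Does $A$ contain every $x>k$ whose final $\xi$-state extends $\alpha$?
\end{enumerate}
Both questions are $\Pi_2$. By the recursion theorem, we have uniformly \re sets $Q_\xi$ that are infinite exactly when the answer is yes.

Each node carries disjoint clopen sets $\Ban(\xi),\Fin(\xi)\subseteq2^\omega$, which are empty at the root. They pass unchanged to the children, except along outcomes with $b=\infty$. There we add $[\alpha]-\Fin(\xi)$ to $\Ban$ if the question has type I, and we add $[\alpha]-\Ban(\xi)$ to $\Fin$ if it has type II. Membership in $\Ban(\xi)$ or $\Fin(\xi)$ depends only on the first $|\xi|$ bits.

\subsection*{Strategies}
A \emph{test} at $\xi$ is a triple $(\xi,m,\nu)$ with $m\le|\xi|$, $\nu\in S(\xi)$ and $[\nu\rest m]\subseteq\Fin(\xi\rest m)$. At any time a test is idle, is waiting in a queue shared by all tests, or holds one number. All tests start idle.

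\subsection*{Construction}
Stage $s$ has four steps.
\begin{enumerate}
\item The number $s$ is \emph{new} and \emph{free}. If a test $(\xi,m,\nu)$ holds a number whose $\xi$-state does not extend $\nu\rest m$, the test becomes idle. The number becomes free and is said to \emph{come from} $\xi$.

\item A free number $x$ is \emph{offered} to $(\eta,\nu)$, where $|\nu|=|\eta|$, if $x>|\eta|$, $x$ is new or comes from a node to the right of $\eta$, and its $\eta$-state is $\preceq\nu$. Treat the free numbers in turn. Give $x$ to the first test $(\eta,m,\nu)$ in the queue such that $x$ is offered to $(\eta,\nu)$. That test leaves the queue and holds $x$, and we enumerate $x$ into $U_{\eta\rest j}$ for all even $j\in\nu$. If there is no such test, enumerate $x$ into $A$.

\item Define a node $\delta_s$ of length $s$, whose initial segments are \emph{visited}. At $\xi$, let $b=\infty$ if $Q_\xi$ has grown since the previous visit to $\xi$, and $b=\mathit{fin}$ otherwise. Go to the leftmost child $\eta=\xi^\smallfrown(b,S)$ such that, for every $\nu\in S$, a number has been offered to $(\eta,\nu)$ since the previous visit to $\eta$. (If there was no previous visit, count from the start.) Note that $S=\emptyset$ qualifies.

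\item The idle tests at visited nodes join the end of the queue. All tests at nodes to the right of $\delta_s$ become idle, and the numbers they held enter $A$.
\end{enumerate}

\subsection*{Verification}
Let $f$ be the leftmost path visited infinitely often. The tree is finitely branching, so $f$ exists, is uniformly recursive in $Z$, and answers its questions correctly. For even $j$, let $X_j=U_{f\rest j}$. Put
\[S_n=S(f\rest n),\qquad\Lambda=\bigcup_nS_n,\qquad N=\{\alpha:[\alpha]\subseteq\Fin(f\rest|\alpha|)\},\]
where the members of $\Lambda$ are regarded as sets.

A number $x$ moves only to the left, among nodes of length less than $x$. So it is free only finitely often, and it either enters $A$ or is eventually held forever by one test. Also, $\Fin(f\rest n)$ is covered by finitely many $[\alpha]$ with $R_\alpha$ finite. Hence
\begin{equation}\label{e:fin}
\text{only finitely many $x\notin A$ have their state in $\Fin(f\rest n)$.}
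\end{equation}

\begin{lemma}\label{l:offer}
For a string $\nu$ of length $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\nu\in S_n$.
\item[(ii)] Numbers are offered to $(f\rest n,\nu)$ infinitely often.
\item[(iii)] Infinitely often there is a free number with $(f\rest n)$-state $\preceq\nu$ that is new, or comes from a node extending $f\rest n$ (possibly $f\rest n$ itself), or comes from the right of $f\rest n$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three hold if $n=0$. Otherwise write $f\rest n=\xi^\smallfrown(b,S_n)$. Each visit needs fresh offers, so (i) implies (ii), which clearly implies (iii).

Suppose (iii) holds and $\nu\notin S_n$. The node $\eta=\xi^\smallfrown(b,S_n\cup\{\nu\})$ lies to the left of $f\rest n$, and $\eta$-states are the same as $(f\rest n)$-states. So there are infinitely many offers to $(\eta,\mu)$ for each $\mu\in S_n\cup\{\nu\}$. As $\eta$ is visited only finitely often, it eventually qualifies forever in step (3). Then $f\rest n$ is never visited again, a contradiction.
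\end{proof}

\begin{lemma}
$(\Lambda,N)$ is a rule system.
\end{lemma}
\begin{proof}
If $\nu\in S_{n+1}$, then $\nu\rest n\in S_n$ by (iii). If $\nu\in S_n$, then $\nu0\in S_{n+1}$. To see this, note that a number offered to $(f\rest n,\nu)$ has been held only to the right of $f\rest n$, so for even $n$ it is not yet in $U_{f\rest n}$. Thus $S_n$ consists exactly of the members of $\Lambda$ contained in $n$, and $\Lambda$ and $N$ are uniformly recursive in $Z$. Now (R1) follows from (iii) and the transitivity of $\preceq$.

Let $\alpha,m,\nu$ be as in (R2). For every large $n$, $(f\rest n,m,\nu)$ is a test, and a number that it holds forever lies in $R_\alpha$. By \eqref{e:fin}, one of these tests never holds a number forever. Fix it, and consider the stages after which $\delta_s$ is never to its left.

Whenever this test is idle, it later joins the queue. Whenever it is in the queue, it later receives a number, since finitely many tests are ahead of it and (ii) holds. So it frees infinitely many numbers. When one is freed, its $(f\rest n)$-state has the same even members as $\nu$, all the odd members of $\nu$, and some odd $e\in m-\alpha$. One $e$ occurs infinitely often, and then $\nu\cup\{e\}\in\Lambda$ by (iii).
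\end{proof}

\begin{lemma}
Conditions (a) and (b) hold.
\end{lemma}
\begin{proof}
If $\alpha\in B$ or $R_\alpha$ is finite, then some question about $\alpha$ on $f$ has answer yes. So for some $n$,
\[[\alpha]\subseteq\Ban(f\rest n)\cup\Fin(f\rest n).\]
Each member of $\Ban(f\rest n)$ extends a string in $B$, and each member of $\Fin(f\rest n)$ extends a string in $N$. This proves (b).

For (a), by \eqref{e:fin} it suffices to show that only finitely many $x\notin A$ have their state in $\Ban(f\rest n)$. No test to the right of $f\rest n$ holds a number forever. Only finitely many nodes to its left or properly contained in it are ever visited, and each has finitely many tests. So almost every $x\notin A$ is held forever at some $\xi\supseteq f\rest n$. The final $\xi$-state $\sigma$ of such an $x$ satisfies $[\sigma]\subseteq\Fin(\xi)$, which is disjoint from $\Ban(\xi)\supseteq\Ban(f\rest n)$. The state of $x$ has the same first $n$ bits as $\sigma$, so it is not in $\Ban(f\rest n)$.
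\end{proof}

This proves Lemma \ref{l:set}.

\section{Following the rules in the lattice}

\begin{lemma}\label{l:sel}
Fix a dynamic presentation $i\mapsto\ell_i$ of $L$. Uniformly in indices of a rule system $(\Lambda,N)$, there is an effective sequence $x_j\in L$ with $x_{2i}=\ell_i$ such that every initial segment of the state of every point is in $\Lambda$ and not in $N$.
\end{lemma}

Order the strings of each length lexicographically, with $0<1$. Write $\beta^-$ and $\beta^+$ for the predecessor and successor of $\beta$. We build elements $u_\beta$, decreasing in this order, with $u_\beta=1$ for the first string of each length. For the last string, $u_{\beta^+}$ means $0$. In the end, $u_\beta-u_{\beta^+}$ will be the set of points whose state extends $\beta$.

\subsection*{Dynamics of the construction}
Think of $p\le q$ as one number seen at two times. We treat a point of $u_\beta$ as having passed through $\beta$, and a marking $\nu_\beta$ of $u_\beta$ records the subset of $|\beta|$ that it had collected there. This subset must always be in $\Lambda$. If it contains an odd $e\notin\beta$, the point must go on to $u_{\beta^+}$.

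The difficulty is that each $x_n$ must be upward closed. A point that has collected $n$ must be able to keep it through moves that were specified before $n$ was considered. There are two kinds of such moves. For optional moves, (P) lets us decide later which points make them. For moves forced by $N$, (S) lets the choice of move depend on everything the point has collected. By \eqref{e:entry}, the errors in (P) and (S) never affect an entry point.

\subsection*{Strategies}
The construction is an effective procedure which, by the recursion theorem, knows its own index. For each nonempty $\beta$ it defines $u_\beta$ and a preliminary marking $\lambda_\beta$ with values in $\Lambda$, and then \emph{finishes} $\beta$ by the two actions below. It also gives each string $\alpha$ an index $w_\alpha$, its \emph{signal}, which tells the points entering $u_\alpha$ whether they have collected $|\alpha|$. Let $m=|\beta|$.

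\subsubsection*{Forced moves}
Put $\nu_\beta=\lambda_\beta$ unless $\beta$ is in both $N$ and $\Lambda$. In that case, an \emph{option} is an odd $e\in m-\beta$ with $\beta\cup\{e\}\in\Lambda$. Options exist by (R2). Write $w(j)$ for the signal of $\beta0^{j-m}$. For an option $e$, put $\rho$ into $O_e$ if there is an $h\ge m$ such that $w(m),\dots,w(h-1)$ become defined and are less than $|\rho|$, and the set
\begin{equation}\label{e:mu}
\mu=\beta\cup\{j:m\le j<h\text{ and }\rho(w(j))=1\}
\end{equation}
satisfies $\mu\in\Lambda$ and $\mu\cup\{e\}\notin\Lambda$.

These sets are $Z$-r.e., and no sequence has an initial segment in all of them. Otherwise, choose a witness $h_e$ for each option and take the set $\mu$ belonging to the largest. By (R2), $\mu\cup\{e\}\in\Lambda$ for some odd $e\in m-\beta$. By (R1), this $e$ is an option and $(\mu\cap h_e)\cup\{e\}\in\Lambda$, a contradiction. This argument does not assume that all signals become defined.

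Apply (S) to obtain a splitting $(y_e)$ of $u_\beta$. If $\lambda_\beta(q)=\beta$ and $q\in y_e$, put $\nu_\beta(q)=\beta\cup\{e\}$. At all other points put $\nu_\beta=\lambda_\beta$.

\subsubsection*{Requests}
For each odd $e\in m-\beta$, define components of $u_\beta$ by
\[a_{\beta,e}=\{q\in u_\beta:e\in\nu_\beta(q)\},\qquad b_{\beta,e}=\{q\in u_\beta:\nu_\beta(q)\cup\{e\}\in\Lambda\}.\]
Apply (P) to $b_{\beta,e}$ and the program that waits for $r_{\beta1,e}$ to be defined and outputs it. If $v$ is the result, put $r_{\beta,e}=a_{\beta,e}\vee v$. As $\nu_\beta$ takes values in $\Lambda$, we have $a_{\beta,e}\le r_{\beta,e}\le b_{\beta,e}$.

\subsection*{Construction}
Start with $u_\emptyset=1$ and $\nu_\emptyset=\emptyset$. At level $n$ we have $u_\alpha$ and $\nu_\alpha$ for all $\alpha$ of length $n$.

If $n=2i$, first define the signals in decreasing order. Put $w_\alpha=\ell_i$ for the last $\alpha$, and $w_\alpha=w_{\alpha^+}\bef u_{\alpha^+}$ for the others. By downward induction,
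\begin{equation}\label{e:even}
w_\alpha\le\ell_i\le w_\alpha\vee u_{\alpha^+}.
\end{equation}

Then, for either parity of $n$, treat the strings $\alpha$ of length $n$ in increasing order.
\begin{enumerate}
\item If $n$ is odd and $\alpha$ is the first string, put $w_\alpha=0$. If $n$ is odd and $\alpha$ is not first, search for $w_\alpha$ such that
\begin{equation}\label{e:odd}
Y_\alpha:=\bigcup_{\beta<\alpha}(u_{\beta1}-u_{\beta^+})\subseteq w_\alpha\quad\text{and}\quad n\in\nu_{\alpha^-1}(q)\text{ for all }q\in w_\alpha\wedge u_\alpha.
\end{equation}

\item Put $u_{\alpha0}=u_\alpha$, \emph{with the same index}. Let $\lambda_{\alpha0}(q)=\nu_\alpha(q)\cup\{n\}$ if $q\in w_\alpha\bef u_\alpha$ and this set is in $\Lambda$. Otherwise let $\lambda_{\alpha0}(q)=\nu_\alpha(q)$. Finish $\alpha0$. If $n$ is even, also put $r_{\alpha0,n}=w_\alpha\wedge u_\alpha$.

\item Put $u_{\alpha1}=u_{\alpha^+}\vee\bigvee_er_{\alpha0,e}$, where the join includes $e=n$ if $n$ is even. By reduction, split $u_{\alpha1}$ into a component below $u_{\alpha^+}$ and components below the $r_{\alpha0,e}$. Put $\lambda_{\alpha1}=\nu_{\alpha0}$ on the first, and $\lambda_{\alpha1}=\nu_{\alpha0}\cup\{e\}$ on the component for $e$. Finish $\alpha1$.
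\end{enumerate}
Note that $u_\alpha=u_{\alpha0}\ge u_{\alpha1}\ge u_{\alpha^+}=u_{(\alpha1)^+}$. The markings take values in $\Lambda$, because $r_{\alpha0,e}\le b_{\alpha0,e}$ for odd $e$ and $\Lambda$ is closed under adding even numbers.

\subsection*{Verification}
The procedures in (P) and (S) are total, so only the search in step (1) could fail to halt. The next four lemmas apply to whatever objects have been defined. We then use them to show that the search always succeeds.

\begin{lemma}\label{l:mono}
\textup{(a)} If $\beta'$ extends $\beta$ and $q\in u_{\beta'}$, then $\nu_\beta(q)\subseteq\nu_{\beta'}(q)$, and these sets have the same even members below $|\beta|$.

\textup{(b)} If $q\in u_{\beta^+}$, then every even member of $\nu_\beta(q)$ is in $\nu_{\beta^+}(q)$.
\end{lemma}
\begin{proof}
At level $n$ we add only $n$ and odd numbers, which gives (a). We prove (b) by induction on length. It is clear for $\beta=\alpha0$. For $\beta=\alpha1$, the even numbers below $n=|\alpha|$ are covered by (a) and the inductive hypothesis. If $n$ is even and $n\in\nu_{\alpha1}(q)$, then $q\in w_\alpha=w_{\alpha^+}\bef u_{\alpha^+}$, so $n\in\lambda_{\alpha^+0}(q)$.
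\end{proof}

\begin{lemma}\label{l:req}
For odd $e\in|\beta|-\beta$, we have $r_{\beta,e}\le u_{\beta^+}$, and $r_{\beta,e}=r_{\beta1,e}\vee c$ for some complemented $c$.
\end{lemma}
\begin{proof}
If $\beta$ ends in $0$, the inequality holds by step (3). Assume it holds for $\beta$. Then $a_{\beta,e}\le u_{\beta^+}\le u_{\beta1}$, so Lemma \ref{l:mono}(a) and (R1) give
\[a_{\beta,e}\le a_{\beta1,e}\le r_{\beta1,e}\le b_{\beta1,e}\le b_{\beta,e}.\]
By (P), $r_{\beta,e}=a_{\beta,e}\vee r_{\beta1,e}\vee c=r_{\beta1,e}\vee c$. This also gives the inequality for $\beta1$.
\end{proof}

\begin{lemma}\label{l:rest}
If $p\in u_\beta-u_{\beta^+}$, then $\nu_\beta(p)=\beta$ and $\beta\notin N$. If moreover $\beta=\alpha1$, then $p\in r_{\alpha0,|\alpha|}$.
\end{lemma}
\begin{proof}
The empty string is not in $N$, by (R1) and (R2). Let $\beta$ be $\alpha0$ or $\alpha1$, and let $n=|\alpha|$. By induction,
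\[\alpha=\nu_\alpha(p)\subseteq\lambda_\beta(p)\subseteq\nu_\beta(p).\]
The last set contains no odd $e\notin\beta$, since $a_{\beta,e}\le u_{\beta^+}$. Its even members below $n$ are those of $\alpha$. If $n$ is even and $\beta=\alpha0$, it does not contain $n$, since $w_\alpha\wedge u_\alpha\le u_{\alpha1}$. Thus $\nu_\beta(p)\subseteq\beta$.

If $\beta=\alpha1$, then $p\notin u_{\alpha^+}$, so step (3) added some $e\notin\alpha$ with $p\in r_{\alpha0,e}$. This $e$ must be $n$. In both cases $\lambda_\beta(p)=\nu_\beta(p)=\beta$. So $\beta\in\Lambda$ and no forced move was made at $p$, which means that $\beta\notin N$.
\end{proof}

The next lemma is the main step. It says that an entry point can always obey its signal.

\begin{lemma}\label{l:key}
Let $n=|\alpha|$. If $q$ is an entry point of $u_\alpha$ and $q\in w_\alpha\bef u_\alpha$, then $\nu_\alpha(q)\cup\{n\}\in\Lambda$.
\end{lemma}
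\begin{proof}
We use induction on $n$. The even case follows from (R1), so let $n$ be odd. Since $u_\alpha\ne1$, we can write $\alpha=\gamma10^k$. The strings $\alpha\rest j$ with $|\gamma|<j\le n$ all have the same index $u=u_\alpha$. Put
\[F=\{j:|\gamma|<j\le n\text{ and }q\in w_{\alpha\rest j}\bef u\},\qquad\kappa_0=\lambda_{\gamma1}(q)\cup F.\]
Let $e_1,\dots,e_t$ be the numbers added at $q$ by forced moves at these strings, in order, and put $\kappa_i=\kappa_0\cup\{e_1,\dots,e_i\}$. By the inductive hypothesis, step (2) for $\alpha\rest j$ added $j$ at $q$ for each $j\in F\cap n$. So $\kappa_t=\nu_\alpha(q)\cup\{n\}$. We show that every $\kappa_i$ is in $\Lambda$.

Let $\delta=\alpha^-1=\gamma01^{k+1}$, and note that $q\in u_\delta$. If step (3) for $\gamma$ placed $q$ in the component for an odd $e$, put $\pi=\nu_\delta(q)\cup\{e\}$. Otherwise put $\pi=\nu_\delta(q)$. In the first case, repeated use of Lemma \ref{l:req} gives
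\[q\in r_{\gamma0,e}=r_{\delta,e}\vee c\]
with $c\le u$ complemented. By \eqref{e:entry}, $q\in r_{\delta,e}\le b_{\delta,e}$. So $\pi\in\Lambda$ in both cases.

We claim that $\pi\preceq\kappa_0$. As $n$ is odd, the even members of $\pi$ are those of $\nu_{\alpha^-}(q)$. They lie in $\nu_\alpha(q)$ by Lemma \ref{l:mono}(b), and hence in $\kappa_0$, because the $e_i$ are odd. The odd members of $\lambda_{\gamma1}(q)$ lie in $\pi$, since $\nu_{\gamma0}(q)\subseteq\nu_\delta(q)$. For odd $j\in F$, condition \eqref{e:odd} for $\alpha\rest j$ gives $j\in\nu_{\delta\rest(j+1)}(q)\subseteq\pi$. This proves the claim, so $\kappa_0\in\Lambda$.

Now suppose $\kappa_{i-1}\in\Lambda$, and let $e_i$ be added at $\beta=\alpha\rest m$. Then $\lambda_\beta(q)=\beta$, so $\kappa_{i-1}=\beta\cup(F-m)$. This is the set \eqref{e:mu} for $h=n+1$ and a long enough initial segment $\rho$ of the entry state of $q$. The entry point $q$ lies in $y_{e_i}\wedge u[\rho]$, so that element is not complemented. By (S), $\rho\notin O_{e_i}$, and therefore $\kappa_i\in\Lambda$.
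\end{proof}

\begin{lemma}\label{l:search}
Let $n=|\alpha|$ be odd, with $\alpha$ not the first string. The search for $w_\alpha$ succeeds. Moreover, if $p\in Y_\alpha$ and $p\le q\in u_\alpha$, then $n\in\nu_{\alpha0}(q)$.
\end{lemma}
\begin{proof}
We use induction along the construction. Let $p\le q$ be as stated, with $p\in u_{\beta1}-u_{\beta^+}$ and $\beta<\alpha$. If $\beta=\alpha^-$, then $n\in\nu_{\beta1}(p)=\nu_{\beta1}(q)$ by Lemma \ref{l:rest}. If $\beta<\alpha^-$, then $n\in\nu_{\alpha^-0}(q)$ by the inductive hypothesis. Either way, $n\in\nu_{\alpha^-1}(q)$. So Lemma \ref{l:sep} applies to $Y_\alpha$ and $\{q\in u_\alpha:n\notin\nu_{\alpha^-1}(q)\}$, and the search succeeds.

Now $p\in w_\alpha$ and $p\notin u_\alpha$, so $p\in w_\alpha\bef u_\alpha$. Hence $q\in w_\alpha\bef u_\alpha$, and $q$ is an entry point of $u_\alpha$. By Lemma \ref{l:key}, step (2) adds $n$ at $q$.
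\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sel}]
Define the clopen sets
\[x_n=\bigcup_{|\alpha|=n}(u_{\alpha1}-u_{\alpha^+}).\]
The state of a point of $u_\beta-u_{\beta^+}$ extends $\beta$. By Lemma \ref{l:rest}, all initial segments of states are in $\Lambda$ and not in $N$.

Let $n=2i$ and $p\in u_\alpha-u_{\alpha^+}$. If $p\in x_n$, then $p\in r_{\alpha0,n}\le\ell_i$. If $p\in\ell_i$, then \eqref{e:even} gives $p\in w_\alpha\wedge u_\alpha\le u_{\alpha1}$. So $x_n=\ell_i$.

Let $n$ be odd, and let $p\le q$ with $p\in u_{\beta1}-u_{\beta^+}$ and $q\in u_\alpha-u_{\alpha^+}$. Then $\beta\le\alpha$. If $\beta=\alpha$, clearly $q\in u_{\alpha1}$. Otherwise Lemma \ref{l:search} gives $q\in a_{\alpha0,n}\le u_{\alpha1}$. So $x_n$ is upward closed. By Lemma \ref{l:sep} it belongs to $L$, and we can effectively find an index for it.
\end{proof}

\section{The isomorphism}

\begin{proof}[Proof of Theorem \ref{t:main}]
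It remains to show that (3) implies (1). Fix a dynamic presentation of $L$. Given an index of a $Z$-\re set $B$ of strings, Lemma \ref{l:set} yields $A$, the sets $X_j$ and a rule system. Lemma \ref{l:sel} then yields the elements $x_j$. The set
\[B'=\{\alpha:\text{no point has a state extending }\alpha\}\]
is $Z$-r.e., uniformly in the index of $B$. By the recursion theorem, choose the index so that $B'=B$.

If $\alpha\in B'$, then $R_\alpha$ is finite by Lemma \ref{l:set}(a). Conversely, suppose $R_\alpha$ is finite. No point has a state with an initial segment in $B'$ or in $N$, so $\alpha\in B'$ by Lemma \ref{l:set}(b).

Apply this equivalence to the strings of length $\max(i,j)+1$ that contain $i$ and not $j$. We obtain
\[X_i\cup A\subseteq^*X_j\cup A\iff x_i\le x_j.\]
The sets $X_j\cup A$ exhaust $\LL(A)$ and the $x_j$ exhaust $L$. So $X_j\cup A\mapsto x_j$ is an isomorphism.
\end{proof}

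\section{Further applications and questions}
The lattice $\LL(A)$ consists of the traces of the \re sets on the $\Pi_1$ set $\overline A$. Passing to $\Sigma_2$ sets produces no new lattices.

\begin{cor}
For every $\Sigma_2$ set $X$, the lattice $\{W_e\cap X:e\in\omega\}$ modulo finite sets is isomorphic to $\LL(A)$ for some \re set $A$.
\end{cor}
\begin{proof}
The congruence $W_i\cap X=^*W_j\cap X$ is $\Sigma_3$.
\end{proof}

Condition (3) also applies to lattices that are not given in terms of sets. Recall that a coinfinite \re set $A$ is \emph{$r$-maximal} if $0$ and $1$ are the only complemented elements of $\LL(A)$. It is \emph{atomless} if it has no maximal superset, that is, if $\LL(A)$ has no coatom. Shavrukov \cite{Sh10} applied methods from the study of $\E$ to lattices of sentences. Some of those lattices are in fact intervals of $\E$.

\begin{thm}
Let $T_0$ be Peano arithmetic together with all true $\Pi_2$ sentences, and let $T\supseteq T_0$ have a $\Sigma_3$ set of axioms. The lattice of $\Sigma_3$ sentences modulo $T$-provable equivalence is isomorphic to some $\LL(A)$. For $T=T_0$, the set $A$ is atomless and $r$-maximal.
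\end{thm}
\begin{proof}
We use the standard facts on partial truth definitions and bounded quantifiers in Peano arithmetic \cite{HP}. Let $\pi$ be a universal $\Pi_2$ formula and let $\ell_a$ be $\exists x\,\pi(a,x)$. This is a $\Sigma_3$ presentation. The theory $T_0$ correctly decides every $\Pi_2$ sentence, so it verifies any finite number of steps of a $Z$-computation.

Rosser's witness comparison gives an entry operation: let $a\bef u$ be
\[\exists x\,[\pi(a,x)\wedge(\forall y\le x)\neg\pi(u,y)].\]
For (P), let $v$ be $\ell_u\wedge\exists a\,[\{e\}^Z(0)=a\wedge\exists x\,\pi(a,x)]$. Here the error $c$ is always $0$.

For (S), we formalize the selection rule of Lemma \ref{l:nec}. Let $y_j$ say that $\ell_u$ has a least witness $z$, and that the rule selects $j$ when it is run for $z$ steps with oracle $Z$ on the characteristic sequence of $\{a:(\exists x<z)\pi(a,x)\}$. These $\Sigma_3$ sentences split $\ell_u$. Assume the hypothesis of (S), and let $\rho$ enter $O_j$ by step $m$. As in Lemma \ref{l:nec}, $T$ proves that $y_j\wedge u[\rho]$ implies $z<m$. Each of these $m$ cases depends on finitely many $\Pi_2$ sentences. So $y_j\wedge u[\rho]$ is provable or refutable, and Theorem \ref{t:main} applies.

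A $\Sigma_3$ sentence is provable in $T_0$ exactly when it is true. So $0\ne1$, and $a\vee b=1$ implies $a=1$ or $b=1$. Thus $A$ is $r$-maximal. Given $a\ne1$, use (P) with $u=1$ and the recursion theorem to obtain $v$ as follows. The program outputs the element $1$ if it first finds $v\le a$, and the element $0$ if it first finds $v=1$. Either event is contradictory. So $a<a\vee v<1$, and $A$ is atomless.
\end{proof}

We next strengthen the theorem of Cholak and Nies \cite{CN} from isomorphism types to theories. The idea of arranging the supersets along a tree is theirs. We need two lemmas, the first of which is a general source of $r$-maximal sets.

\begin{lemma}\label{l:top}
Let $J$ be a proper $\Sigma_3$ ideal of $\E$, and let $J_0$ be the ideal generated by its recursive members. Then $J/J_0$ with a new greatest element is isomorphic to $\LL(A)$ for some $r$-maximal $A$.
\end{lemma}
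\begin{proof}
Let $g(0)$ be an index of $\omega$, and let $g(1),g(2),\dots$ effectively list the indices of members of $J$. This gives a $\Sigma_3$ presentation of our lattice as a sublattice of $\E/J_0$. On $J$, use the entry operation of $\E$. For the top element put $1\bef u=1$, and put $a\bef1=0$ for $a\in J$. Then (P) and (S) are trivial for $u=1$.

For $u\in J$, use the procedures of Lemma \ref{l:nec}. In (P), compose the program with $g$. In (S), pull the sets $O_j$ back along the map $r\mapsto(1,r(g(1)),r(g(2)),\dots)$, which turns old entry states into new ones. All the errors are recursive members of $J$, so they vanish. Theorem \ref{t:main} gives $A$, which is $r$-maximal because $1$ is not the join of two smaller elements.
\end{proof}

\begin{lemma}\label{l:chain}
Every non-Boolean $\Sigma_3$ quotient $L$ of $\E$ has chains of points of every finite length.
\end{lemma}
\begin{proof}
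We use induction on the length, for all $L$ at once. Take a noncomplemented $u\in L$. Let $M$ be $[0,u]$ modulo the ideal generated by the complemented elements of $L$ below $u$. This is a nontrivial $\Sigma_3$ quotient of $\E$. By (P) and the recursion theorem, take $v\le u$ whose program searches for a complement of $v$ in $M$ and outputs it. If it found one, $v$ would be its own complement in $M$. So $M$ is not Boolean.

A finite chain of points of $M$ gives a chain in $L$ whose least point $q$ lies in $u$ and in no complemented $c\le u$. Some $p<q$ lies outside $u$. Otherwise, Lemma \ref{l:sep} gives $w$ with $u\vee w=1$ and $q\notin w$, and reducing $u,w$ gives a complemented $c\le u$ containing $q$. So the chain can be lengthened.
\end{proof}

\begin{thm}
There are atomless $r$-maximal sets $A_1,A_2,\dots$ such that no two of the lattices $\LL(A_n)$ are elementarily equivalent.
\end{thm}
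\begin{proof}
Consider a lattice $I\cup\{1\}$ with $I=J/J_0$ as in Lemma \ref{l:top}. Put $D_0=\{0\}$. Call $s\in I$ \emph{$k$-stable} if for every $w\in I$ there is a $t\in I$ with $w\le s\vee t$ and $s\wedge t\in D_k$. Let $D_{k+1}$ consist of the elements below $k$-stable ones. The $k$-stable elements include $D_k$ and are closed under joins (take the meet of the two witnesses). So the $D_k$ form an increasing sequence of ideals, each definable without parameters. For each $n\ge1$ we arrange $D_n\ne I=D_{n+1}$. This suffices, since a coatom would be the greatest element of $I$ and would give $D_1=I$.

By Lemma \ref{l:chain}, choose points $p_{n+1}<\dots<p_0$ of $\E$. Choose \re sets $C_0\subseteq\dots\subseteq C_n$ with $p_j\in C_m$ exactly when $j\le m$. Identify $\omega$ with $\omega^n\times\omega$, and let $J$ be generated by the sets
\[a_\sigma=\{(\tau,x):\tau\supseteq\sigma\text{ and }x\in C_{|\sigma|}\}\qquad(\sigma\in\omega^{\le n}).\]
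Let $p^\tau_j$ be the copy of $p_j$ in column $\tau$. The point $p^\tau_{n+1}$ lies in no member of $J$. So $J$ is proper, and by \eqref{e:entry} each $p^\tau_j$ is a point of $\E/J_0$.

We show by downward induction on $|\sigma|$ that $a_\sigma$ is $(n-|\sigma|)$-stable. Let $w\le\bigvee_{\rho\in G}a_\rho$ with $G$ finite. Let $t$ consist of the part of $w$ in the columns not extending $\sigma$, together with the sets $a_\rho$ for $\rho\in G$ properly extending $\sigma$. Then $w\le a_\sigma\vee t$ and $a_\sigma\wedge t\in D_{n-|\sigma|}$. Hence $D_{n+1}=I$.

For $|\sigma|=n$, call $w$ \emph{large at} $\sigma$ if $p_0^\sigma\in w$. For shorter $\sigma$, call $w$ large at $\sigma$ if it is large at $\sigma i$ for infinitely many $i$. We claim that no member of $D_{n-|\sigma|}$ is large at $\sigma$. This is clear for $|\sigma|=n$.

Otherwise, let $k=n-|\sigma|-1$, and suppose that a $k$-stable $s\le\bigvee_{\rho\in G}a_\rho$ is large at $\sigma$, with $G$ finite. Choose $i$ such that $s$ is large at $\sigma i$ and no $\rho\in G$ extends $\sigma i$. Take $t$ with $a_{\sigma i}\le s\vee t$ and $s\wedge t\in D_k$. For every column $\tau\supseteq\sigma i$, the point $p^\tau_{|\sigma|+1}$ lies in $a_{\sigma i}$ and not in $s$. So it lies in $t$, and so does $p^\tau_0$. Thus $s\wedge t$ is large at $\sigma i$, against the inductive hypothesis.

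Since $a_\emptyset$ is large at $\emptyset$, we conclude that $D_n\ne I$.
\end{proof}

Theorem \ref{t:main} says which lattices occur, but it does not say when two of them are isomorphic. We leave this open for the lattices just considered.

\begin{quest}
Is the relation $\LL(W_i)\cong\LL(W_j)$, restricted to $r$-maximal sets, $\Sigma^1_1$-complete?
\end{quest}

Our proof of Lemma \ref{l:key} uses splittings that depend on the whole entry state. We do not know whether a weaker splitting property is enough.

\begin{quest}
Does Theorem \ref{t:main} remain true if (S) is required only for sets $O_j$ that contain no nonempty string?
\end{quest}

\end{document}
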